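\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ec}{\mathcal{E}^{(c)}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Di}{\mathcal{D}^i}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PM}[1]{\Pi\langle #1\rangle}
\newcommand{\GM}[1]{\Gamma^c\langle #1\rangle}
\newcommand{\GC}{\mathrm{(GC)}_p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Beurling--Deny decompositions of nonlinear Dirichlet structures}
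\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Sasaya proved that a nonlinear energy satisfying analogues of the axioms of a regular Dirichlet form has a largest strongly local part. We strengthen this to a decomposition theorem. Under the same assumptions, the strongly local part and its energy measures are limits of energies of folded functions, so the convex envelope in their construction is unnecessary. The remainder is again an energy of the same kind for symmetric nonlinear Dirichlet forms, although in general it is not convex. For finite-valued energies we give a necessary and sufficient condition for the remainder to be represented by jump and killing measures. Finally, the generalized $p$-contraction property passes to the energy measures and to the remainder.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the structure of nonlinear analogues of regular Dirichlet forms. The basic structure theorem of the bilinear theory is the Beurling--Deny formula (see \cite[Theorem 3.2.1]{FOT} and \cite{All}). It is the case $p=2$ of
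\begin{equation}\label{eq:BD}
\E(f)=\Ec(f)+\int_{X\times X\setminus\mathrm{diag}}|f(x)-f(y)|^p\,J(dx,dy)+\int_X|f|^p\,d\mathfrak{k},
\end{equation}
where $\Ec$ is strongly local and $J,\mathfrak{k}$ are Radon measures. For $p\ne2$, work on nonlocal energies often starts from a given kernel (e.g.\ \cite{Yan}). However, nonlinear Dirichlet forms \cite{CG} and $p$-energy forms \cite{KS} are defined by axioms, and examples such as traces come with no kernel. Braides and Dal Maso \cite{BDM} showed that the representation by a double integral can be lost under $\Gamma$-convergence.

The closest earlier work is that of Sasaya \cite{S}, which builds on \cite{S0}. For a large class of convex energies $\E$, it constructs pre-energy measures $\PM{f}$ with total mass $\lim_n\E(T_n\circ f)$, where $T_n$ is the triangle wave of height $2^{-n}$. It then passes to a convex envelope $\Gamma^c$ of $\Pi$, and proves that $\Ec(f)=\GM{f}(X)$ is the largest strongly local energy below $\E$. Four questions are left open in \cite[Sections 1, 9.1 and 9.4]{S}.
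\begin{enumerate}
\item Is $\Pi=\Gamma^c$? This was known for strongly local energies and under a Clarkson-type lower bound \cite[Proposition 5.13 and Lemma 7.10]{S}.
\item Is $\E-\Ec$ convex?
\item Does a counterpart of \eqref{eq:BD} hold?
\item Do $\Ec$ and $\Gamma^c$ inherit the generalized $p$-contraction property $\GC$? According to \cite[Section 9.4]{S}, Kajino and Sasaya proved this for strongly local forms, from a weaker hypothesis on linear maps.
\end{enumerate}

We answer all four. The first answer is yes, with no extra assumption. The second is yes under the contraction inequality that every nonlinear Dirichlet form satisfies (Theorem~\ref{thm:main}), and no without it (Example~\ref{ex:nonconvex}). For the third, we show that a finite-valued energy has a kernel representation exactly when it satisfies that inequality and has no three-body interactions (Theorem~\ref{thm:kernel}). The fourth answer is yes, and $\E-\Ec$ inherits $\GC$ as well (Theorem~\ref{thm:GC}).

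The main ideas are as follows. The defect $\E(u)-\PM{u}(X)$ is nonnegative, is small for finely folded $u$, and is essentially subadditive under both $\vee$ and $\wedge$. A sum of triangle waves of $f$ and $g$ can be built from triangle waves of $f+g$ and $f-g$ by $\vee$ and $\wedge$ alone. Its defect is therefore small too, and this gives the convexity of $\Pi$. For the remainder we apply the construction of \cite{S} to the second differences $h\mapsto\E(f+h)+\E(f-h)-2\E(f)$, which are the $f$-shifts of Puchert \cite{Puc} up to a factor.

Section~\ref{sec:results} states the results and Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:Pi} and~\ref{sec:N} prove the decomposition theorem. Section~\ref{sec:kernel} treats kernels and Section~\ref{sec:GC} treats $\GC$. Examples and remaining problems are in Sections~\ref{sec:ex} and~\ref{sec:open}.

\subsection*{Notation}
\begin{itemize}
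\item $X$ is a nonempty locally compact metrizable space. $\Xbar=X\cup\{\partial\}$ is its one-point compactification, with $\partial$ isolated if $X$ is compact. Functions in $C_c(X)$ vanish at $\partial$. ``Near $K$'' means on a neighbourhood of $K$.
\item A \emph{normal contraction} is here a piecewise affine $\varphi:\R\to\R$ with $\varphi(0)=0$ and $|\varphi'|\le1$. It is a \emph{fold} if $|\varphi'|=1$ a.e. On a bounded interval, every normal contraction is a finite convex combination of folds.
\item $\tau_\eps(t)=\dist(t,2\eps\Z)$, $T_n=\tau_{2^{-n}}$, and $\tau_{\eps,\theta}(t)=\tau_\eps(t-\theta)-\tau_\eps(\theta)$.
\item $\Delta_u\E(f)=\E(f+u)-\E(f)$, and $t_\pm=(\pm t)\vee0$.
\end{itemize}

\section{Framework and main results}\label{sec:results}
We use the framework of \cite{S} and keep its numbering of the conditions.

\begin{defi}
Let $\M$ be a linear subspace of $C_c(X)$. A functional $\E:\M\to[0,\infty]$ is an \emph{energy} if it is finite at some positive multiple of each element of $\M$, and the following hold for all $f,g\in\M$.
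\begin{description}
\item[(R1)--(R3)] $\E$ is convex and even, $\E(0)=0$, and $\E(\lambda f)\to\E(f)$ as $\lambda\uparrow1$.
\item[(R4)] $\varphi\circ f\in\M$ and $\E(\varphi\circ f)\le\E(f)$ for every normal contraction $\varphi$.
\item[(R5)] $\E(0\vee f\wedge t)\to0$ as $t\downarrow0$.
\item[(R6)] $\E(f\vee g)+\E(f\wedge g)\le\E(f)+\E(g)$.
\item[(R7)] $\M$ is uniformly dense in $C_c(X)$.
\end{description}
It is \emph{strongly local} if $\E(f+g)=\E(f)+\E(g)$ whenever $\supp f\cap\supp(g+a)=\emptyset$ for some $a\in\R$. We also consider the condition
\begin{description}
\item[(R10)] $\E\bigl((f-a)\vee g\wedge(f+a)\bigr)+\E\bigl((g-a)\vee f\wedge(g+a)\bigr)\le\E(f)+\E(g)$ for $a\ge0$.
\end{description}
\end{defi}
Conditions (R6) and (R10) are the two inequalities that characterize nonlinear Dirichlet forms \cite[Theorem 1.3]{BH}.

Our starting point is the following result. Put $f_n^{g,a}=(T_n\circ f)\wedge(a+2^{1-n}-g)_+$.

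\begin{thm}[{\cite[Theorems 2.4 and 5.8, Corollary 5.10, Definition 5.14]{S}}]\label{thm:S}
Let $\E$ be an energy and $f\in\M$.
\begin{enumerate}
\item There is a finite Radon measure $\PM{f}$ on $X$ such that
\begin{equation}\label{eq:Pi}
\PM{f}(\{g\le a\})=\lim_{n\to\infty}\E(f_n^{g,a})\qquad(g\in\M,\ a\in\R).
\end{equation}
In particular, $\PM{f}(X)=\lim_n\E(T_n\circ f)\le\E(f)$.
\item Let $\GM{f}(A)$ be the infimum of $\sum_{i,j}t_{ij}\PM{f_{ij}}(A_i)$ over finite Borel partitions $A=\bigsqcup_iA_i$ and convex combinations $f=\sum_jt_{ij}f_{ij}$ in $\M$. Then $\GM{f}$ is a finite Radon measure, and the following hold.
\begin{description}
\item[(M1)] $\Ec(f):=\GM{f}(X)$ is the largest strongly local energy on $\M$ below $\E$.
\item[(M2)] $\GM{\cdot}(A)$ satisfies (R1)--(R3), and it is $p$-homogeneous if $\E$ is.
\item[(M3)] $\GM{f}(A)=\GM{g}(A)$ if $f-g$ is constant on $A$.
\end{description}
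\end{enumerate}
\end{thm}

We call $\N:=\E-\Ec$ the \emph{nonlocal part} of $\E$. A functional $N:\M\to[0,\infty]$ is \emph{purely nonlocal} if $N(T_n\circ f)\to0$ for every $f\in\M$.

\begin{thm}\label{thm:main}
Let $\E$ be an energy.
\begin{enumerate}
\item $\Gamma^c=\Pi$. In particular,
\[\Ec(f)=\lim_{n\to\infty}\E(T_n\circ f)\qquad(f\in\M),\]
and $\E=\Ec+\N$ is the unique decomposition of $\E$ into a strongly local energy on $\M$ and a purely nonlocal functional.
\item $\E$ satisfies (R10) if and only if $\N$ is an energy satisfying (R10). In particular, $\N$ is convex in this case.
\end{enumerate}
\end{thm}

Let $\Mbar=\M\oplus\R$, a vector lattice of continuous functions on $\Xbar$. We extend $\E$, $\Gamma^c$ and $\N$ to $\Mbar$ by ignoring the constant: $\E(f+c)=\E(f)$. For finite-valued $\E$, the absence of three-body interactions is the condition
\begin{description}
\item[(P)] $\Delta_u\Delta_v\Delta_w\E(f)=0$ for all $f,u,v,w\in\Mbar$ with $uv=vw=wu=0$ on $\Xbar$.
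\end{description}

\begin{thm}\label{thm:kernel}
Let $X$ be separable and let $\E$ be a finite-valued energy. The following are equivalent.
\begin{enumerate}
\item[(i)] $\E$ satisfies (R10) and (P).
\item[(ii)] There is a Radon measure $\mathfrak{j}$ on $(\Xbar\times\Xbar\setminus\mathrm{diag})\times[0,\infty)$ such that
\[\E(f)=\Ec(f)+\int\bigl(|f(x)-f(y)|-r\bigr)_+\,\mathfrak{j}(dx,dy,dr)\qquad(f\in\M).\]
\end{enumerate}
If $\E$ is $p$-homogeneous with $p\ge1$, they are also equivalent to
\begin{enumerate}
\item[(iii)] Formula \eqref{eq:BD} holds on $\M$ for some Radon measures $J$ and $\mathfrak{k}$.
\end{enumerate}
\end{thm}
Every even convex function on $\R$ vanishing at $0$ is a mixture of the functions $(|t|-r)_+$, so (ii) allows kernels of arbitrary convex growth. The pairs $(x,y)$ containing $\partial$ give the killing term.

Let $1<p<\infty$. Following \cite{KS}, a finite $p$-homogeneous functional $E$ on $\M$ satisfies $\GC$ if
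\begin{equation}\label{eq:GC}
F(f)\in\M^m\quad\text{and}\quad\bigl\|(E(F_i(f))^{1/p})_{i\le m}\bigr\|_{\ell^\alpha}\le\bigl\|(E(f_j)^{1/p})_{j\le n}\bigr\|_{\ell^\beta}
\end{equation}
whenever $0<\beta\le p\le\alpha\le\infty$, $f\in\M^n$, and $F:(\R^n,\ell^\beta)\to(\R^m,\ell^\alpha)$ is $1$-Lipschitz with $F(0)=0$.

\begin{thm}\label{thm:GC}
If a $p$-homogeneous energy $\E$ satisfies $\GC$, then so do $\N$ and $\GM{\cdot}(A)$ for every Borel set $A$, and in particular $\Ec$.
\end{thm}

We also give a form with a reference measure. Let $\mathfrak{m}$ be a Radon measure of full support and $1\le q<\infty$. Let $\E$ be a lower semicontinuous functional on $L^q(\mathfrak{m})$ satisfying (R1)--(R3), and put
\[\mathcal{F}=\{f:\E(\lambda f)<\infty\text{ for some }\lambda>0\},\qquad\|f\|=\inf\{\lambda>0:\E(f/\lambda)\le1\}.\]
Suppose that $\E$ is an energy on a subspace $\mathcal{C}\subset\mathcal{F}\cap C_c(X)$ that is dense in $\mathcal{F}$ for $\|\cdot\|+\|\cdot\|_{L^q}$. By \cite[Theorem 2.6]{S}, each $\GM{\cdot}(A)$ extends to a finite $\|\cdot\|$-continuous functional on $\mathcal{F}$.

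\begin{cor}\label{cor:Lq}
\begin{enumerate}
\item If $\E|_{\mathcal{C}}$ satisfies (R10), then $\E-\Ec$ is convex on $\mathcal{F}$.
\item If $\E$ is $p$-homogeneous and satisfies $\GC$ on $\mathcal{F}$, and $\mathcal{C}=\mathcal{F}\cap C_c(X)$, then $\E-\Ec$ and every $\GM{\cdot}(A)$ satisfy $\GC$ on $\mathcal{F}$.
\end{enumerate}
\end{cor}

\section{Basic properties of energies}\label{sec:prelim}
Let $\E$ be an energy. We give $\M$ the seminorm $\|\cdot\|$ defined above, and put $\Di=\{f:\E(\lambda f)<\infty\text{ for some }\lambda>1\}$. We need the following further facts from \cite{S}.

\begin{lem}\label{lem:S}
Let $f,g\in\M$.
\begin{enumerate}
\item $\|v_k\|\to0$ if and only if $\E(\lambda v_k)\to0$ for all $\lambda>0$. The functional $\E$ is lower semicontinuous. The set $\Di$ is open and stable under normal contractions, and $\E$ is continuous on it \cite[Lemmas 3.3, 3.5, 3.7 and 4.2]{S}.
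\item Let $\varphi_k$ be piecewise affine with $\varphi_k(0)=0$ and uniformly bounded slopes. If $\varphi_k'=0$ outside the $\delta_k$-neighbourhood of a fixed finite set and $\delta_k\to0$, then $\|\varphi_k\circ f\|\to0$ \cite[Lemma 4.4]{S}.
\item For compact $K$ and open $U\supset K$ there is a \emph{cutoff} $\chi\in\M$, with $0\le\chi\le1$, $\chi=1$ near $K$ and $\supp\chi\subset U$ \cite[Corollary 5.4]{S}.
\item $T_n\circ f$ and $f_n^{g,a}$ lie in $\Di$ for all large $n$ \cite[Proposition 4.5, Corollary 5.10]{S}.
\item If $f-g$ or $f+g$ is constant on an open set, then $\PM{f}$ and $\PM{g}$ agree on it \cite[proof of Lemma 5.17]{S}.
\end{enumerate}
\end{lem}

For a cutoff $\chi$ we write $f_n^\chi=f_n^{-\chi,-1/2}$. For $n\ge2$, this function takes values in $[0,2^{-n}]$, vanishes where $\chi=0$, and equals $T_n\circ f$ on $\{\chi\ge\frac12\}$. Its energy tends to $\PM{f}(\{\chi\ge\frac12\})$.

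The functional $\GM{\cdot}(A)$ is finite, convex and bounded by $\E$, hence continuous. Splitting $X$ into finitely many Borel sets and using (M2) and (M3), we see that $\Ec$ is invariant under folds and satisfies (R6) and (R10) with equality.

The next lemma extends \cite[Lemma 4.6]{S} to triangle waves of arbitrary phase, by the same device of moving corners.

\begin{lem}\label{lem:fold}
Let $f\in\M$, let $K$ be compact and let $\delta>0$. The following hold for all sufficiently small $\eps$ and all $\theta\in\R$.
\begin{enumerate}
\item $\E(\tau_{\eps,\theta}\circ f)\le\PM{f}(X)+\delta$.
\item There is $u\in\M$ with $u=\tau_\eps(f-\theta)$ near $K$ and $\E(u)\le\PM{f}(K)+\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $n$ and sequences $\eps_k\to0$, $\theta_k\in\R$. For large $k$, let $C_k$ be the fold obtained from $T_n$ by moving each corner to a nearest point of $\theta_k+\eps_k\Z$. By Lemma~\ref{lem:S}(2), $r_k=(C_k-T_n)\circ f$ satisfies $\|r_k\|\to0$. The function $\tau_{\eps_k,\theta_k}$ is invariant under reflection at each corner of $C_k$. Hence $\tau_{\eps_k,\theta_k}=\varphi_k\circ C_k$ for a fold $\varphi_k$.

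Suppose that $w\in\Di$ equals $T_n\circ f$ on a set $O$. Then $\varphi_k(w+r_k)=\tau_{\eps_k,\theta_k}\circ f$ on $O$. If $\|v_k\|\to0$ and $\lambda>1$, then (R1) and (R4) give
\[\E\bigl(\varphi_k(w+r_k)+v_k\bigr)\le\E\bigl(\lambda(w+r_k)\bigr)+\E\bigl(\tfrac{\lambda}{\lambda-1}v_k\bigr).\]
Letting $k\to\infty$ and then $\lambda\downarrow1$, we see that the upper limit of the left side is at most $\E(w)$.

For (1), take $w=T_n\circ f$ with $n$ large and $v_k=0$. For (2), take a cutoff $\chi$ for $K$ with $\PM{f}(\supp\chi)<\PM{f}(K)+\delta$. Then take $w=f_n^\chi$ with $n$ large and $v_k=\tau_{\eps_k}(\theta_k)\chi$.
\end{proof}

\section{Convexity of the pre-energy measures}\label{sec:Pi}
As in \cite[Proposition 5.13]{S}, we shall average the sum and the difference of two triangle waves. Strong locality is used there to estimate their energies. We use the following identity instead.

\begin{lem}\label{lem:id}
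Let $s,t\in\R$, $x=\tau_{2\eps}(s+t)$ and $y=\tau_{2\eps}(s-t)$. Then
\[\tau_\eps(s)+\tau_\eps(t)=(x\vee y)\wedge\bigl((2\eps-x)\vee(2\eps-y)\bigr).\]
If $s,t\notin\eps\Z$, then $x\ne y$ and $x+y\ne2\eps$.
\end{lem}
\begin{proof}
Changing the sign of $s$ or $t$ interchanges $x$ and $y$. Adding $2\eps$ to $s$ or $t$ replaces $(x,y)$ by $(2\eps-x,2\eps-y)$. So we may assume $s,t\in[0,\eps]$. Then $x=s+t$, $y=|s-t|$ and $x+y=2(s\vee t)\le2\eps$, and both claims follow.
\end{proof}

\begin{prop}\label{prop:mid}
For $f,g\in\M$ and compact $K$,
\[2\PM{f}(K)\le\PM{f+g}(K)+\PM{f-g}(K).\]
\end{prop}
\begin{proof}
Fix $\delta>0$, and fix $\eps$ so small that Lemma~\ref{lem:fold}(2) applies to $f+g$ and $f-g$ at scale $2\eps$. Put $s=f-\theta_1$ and $t=g-\theta_2$, and let
\[B=\{z\in K:\text{none of }s(z),\ t(z),\ s(z)+t(z),\ s(z)-t(z)\text{ lies in }\eps\Z\}.\]
By Fubini's theorem we can choose $\theta_1,\theta_2$ so that $K\setminus B$ is null for $\PM{f}$ and $\PM{f\pm g}$. Define the defect
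\[d(u)=\E(u)-\PM{u}(B)\ge0.\]
If $u\ne v$ everywhere on $B$, apply Lemma~\ref{lem:S}(5) on $\{u<v\}$ and on $\{u>v\}$. Together with (R6) this gives
\begin{equation}\label{eq:defect}
d(u\vee v)+d(u\wedge v)\le d(u)+d(v).
\end{equation}

Let $x,y$ be as in Lemma~\ref{lem:id}, and note that $2\eps-\tau_{2\eps}(r)=\tau_{2\eps}(r+2\eps)$. Lemma~\ref{lem:fold}(2) provides $u,\bar u,v,\bar v\in\M$ that are equal near $K$ to $x$, $2\eps-x$, $y$, $2\eps-y$, respectively. Near each point of $B$, the first two are of the form $\pm(f+g)+c$ and the last two of the form $\pm(f-g)+c$. By the energy bound in Lemma~\ref{lem:fold}(2) and by Lemma~\ref{lem:S}(5), each has defect at most $\delta$. Put
\[w_+=(u\vee v)\wedge(\bar u\vee\bar v).\]
Lemma~\ref{lem:id} allows three applications of \eqref{eq:defect}, which give $d(w_+)\le4\delta$. It also shows that $w_+=\tau_\eps(s)+\tau_\eps(t)$ near $K$.

Replacing $t$ by $t+\eps$ does not change $B$. The same construction therefore gives $w_-\in\M$ with $d(w_-)\le4\delta$ and $w_-=\tau_\eps(s)+\eps-\tau_\eps(t)$ near $K$.

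Near each point of $B$, the average $(w_++w_-)/2$ is of the form $\pm f+c$. Moreover, one of $w_+,w_-$ is of the form $\pm(f+g)+c$ and the other is of the form $\pm(f-g)+c$. By Lemma~\ref{lem:S}(5) and the convexity of $\E$,
\begin{align*}
2\PM{f}(K)&=2\PM{\tfrac{w_++w_-}{2}}(B)\le\E(w_+)+\E(w_-)\\
&\le\PM{w_+}(B)+\PM{w_-}(B)+8\delta\\
&=\PM{f+g}(K)+\PM{f-g}(K)+8\delta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By inner regularity, $\PM{\cdot}(A)$ is midpoint convex for every Borel set $A$. The finite function $t\mapsto\PM{f+tg}(A)$ is at most $\PM{2f}(A)+\E(2tg)$, so it is bounded above near $0$. It is therefore convex by the Bernstein--Doetsch theorem. The definition of $\Gamma^c$ now gives $\Gamma^c=\Pi$.

Since $\Ec$ is invariant under folds, $\N(T_n\circ f)=\E(T_n\circ f)-\Ec(f)\to0$. Suppose that $\E=E+N$, with $E$ a strongly local energy and $N$ purely nonlocal. By (M1), $E$ is its own strongly local part, so it is invariant under folds. Hence $E(f)=\lim_n\E(T_n\circ f)=\Ec(f)$.
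\end{proof}

Together with Lemma~\ref{lem:fold}(1), this gives
\begin{equation}\label{eq:Nsmall}
\lim_{\eps\downarrow0}\ \sup_{\theta\in\R}\ \N(\tau_{\eps,\theta}\circ f)=0\qquad(f\in\M).
\end{equation}

\section{Convexity of the nonlocal part}\label{sec:N}
In this section we assume (R10). For $f\in\Di$ put
\[\E_f(h)=\E(f+h)+\E(f-h)-2\E(f).\]
Part (1) of the next lemma is the translation submodularity of discrete convex analysis \cite{Mur}. The contraction property in part (2) is known for lower semicontinuous functionals on $L^2$ \cite{BH,Puc}. We include a proof because no reference measure is given here.

\begin{lem}\label{lem:shift}
\begin{enumerate}
\item (R6) holds on $\Mbar$. Consequently, if $u,v,h\in\Mbar$ satisfy $u\le v$, $h\ge0$ and $h=0$ on $\{u<v\}$, then
\begin{equation}\label{eq:DR}
\E(u)+\E(v+h)\le\E(v)+\E(u+h).
\end{equation}
\item For $f\in\Di$, the functional $\E_f$ is an energy on $\M$.
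\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $f,g\in\M$ have finite energy, let $a\ge0$, and put $b=(f\vee g)\wedge(g+a)$. Apply (R10) to the pair $(f\vee g,g)$ and (R6) to the pair $(f,b)$:
\begin{align*}
\E((f-a)\vee g)+\E(b)&\le\E(f\vee g)+\E(g),\\
\E(f\vee g)+\E(f\wedge(g+a))&\le\E(f)+\E(b).
\end{align*}
All terms are finite, and the sum of the two lines is (R6) for $f$ and $g+a$. Inequality \eqref{eq:DR} is (R6) for $u+h$ and $v$.

(2) Conditions (R1), (R2), (R6) and (R7) are immediate. Conditions (R3) and (R5), and finiteness at small multiples, follow from Lemma~\ref{lem:S}(1),(2). By convexity it remains to prove (R4) for a fold $\varphi$, assuming $\E(f\pm h)<\infty$.

Choose $t_0<\dots<t_N$ such that $h(\Xbar)\subset[t_0,t_N]$ and $\varphi$ has constant slope $\sigma_k$ on $[t_{k-1},t_k]$. Put $h_k=2\bigl(0\vee(h-t_{k-1})\wedge(t_k-t_{k-1})\bigr)$ and
\[G_k=f-h+\sum_{i\le k}h_i,\qquad u_k^\pm=f-h+\sum_{i\le k,\ \sigma_i=\pm1}h_i.\]
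Up to constants, $G_N=f+h$ and $u_N^\pm=f\pm\varphi\circ h$. By (1), each $G_k=G_N\wedge(G_0+2t_k-2t_0)$ has finite energy. On $\{h_k>0\}$, the function $G_{k-1}-u_{k-1}^\pm$ equals its maximum $a^\pm$. If $\sigma_k=\pm1$, we apply \eqref{eq:DR} to $G_{k-1}\le u_{k-1}^\pm+a^\pm$ and obtain
\[\E(u_k^\pm)-\E(u_{k-1}^\pm)\le\E(G_k)-\E(G_{k-1}),\]
while $u_k^\mp=u_{k-1}^\mp$. Summing over $k$ gives $\E(u_N^+)+\E(u_N^-)\le\E(G_0)+\E(G_N)$, as required.
\end{proof}

\begin{lem}\label{lem:quasi}
Let $f,g\in\Di$ and $0\le\chi\in\M$. Suppose that $f-g$ or $f+g$ is constant on $\{\chi>0\}$. Then there is a function $\omega$ with $\omega(\eps)\to0$ as $\eps\downarrow0$ such that
\[\E_g(h)\le\E_f(h)+\omega(\eps)\qquad(h\in\M,\ 0\le h\le\eps\chi).\]
\end{lem}
\begin{proof}
We have $\E_{-g}=\E_g$, and we may add constants in $\Mbar$. So we may assume $f=g$ on $\{\chi>0\}$. By Lemma~\ref{lem:shift}(1), $u=f\wedge g$ lies in $\Di+\R$. Apply \eqref{eq:DR} to $u\le g$ with increment $h$, and to $u+h\le f+h$ with increment $\eps\chi-h$. For small $\eps$ this gives
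\[\Delta_h\E(g)\le\Delta_h\E(u)\le\Delta_h\E(f)+\Delta_{\eps\chi}\E(u)-\Delta_{\eps\chi}\E(f).\]
The last two terms do not depend on $h$, and they tend to $0$ by Lemma~\ref{lem:S}(1). Now add the same estimate for $-f$ and $-g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Since $\Ec$ satisfies (R10) with equality, $\E$ satisfies (R10) if and only if $\N$ does. Assume this, and let $f\in\Di$ and $h\in\M$. By (M2),
\[\gamma=\GM{f+h}+\GM{f-h}-2\GM{f}\]
is a nonnegative measure. We claim that
\begin{equation}\label{eq:claim}
\E_f(h)\ge\gamma(X).
\end{equation}

Fix $\delta>0$. By \eqref{eq:Nsmall} we can choose $\eps$ and $\theta$ so that $g=\tau_{\eps,\theta}\circ f\in\Di$ has $\N(g)\le\delta$, and $O=\{f\notin\theta+\eps\Z\}$ has full $\gamma$-measure. The set $O$ is a finite disjoint union of open sets $O_i$, on each of which $f-g$ or $f+g$ is constant. Let $\Pi_f$ and $\Pi_g$ be the pre-energy measures of the energies $\E_f$ and $\E_g$.

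Let $\chi$ be a cutoff supported in one $O_i$. Then $0\le h_n^\chi\le2^{-n}\tilde\chi$ for a larger cutoff $\tilde\chi$ supported in $O_i$. By Lemma~\ref{lem:quasi} and \eqref{eq:Pi},
\[\Pi_g\langle h\rangle(\{\chi\ge\tfrac12\})\le\Pi_f\langle h\rangle(\{\chi\ge\tfrac12\}).\]
Using inner regularity and summing over $i$, we obtain
\begin{equation}\label{eq:upper}
\Pi_g\langle h\rangle(O)\le\Pi_f\langle h\rangle(O)\le\E_f(h).
\end{equation}

Next let $\chi$ be any cutoff supported in $O$. The measure $\GM{g+h_n^\chi}+\GM{g-h_n^\chi}-2\GM{g}$ is nonnegative. By (M2) and (M3) it agrees with $\gamma$ on $\{\chi\ge\frac12\}$. Since $\N\ge0$ and $\N(g)\le\delta$, it follows that
\[\E_g(h_n^\chi)\ge\gamma(\{\chi\ge\tfrac12\})-2\delta.\]
Letting $n\to\infty$ and exhausting $O$ gives $\Pi_g\langle h\rangle(O)\ge\gamma(X)-2\delta$. With \eqref{eq:upper}, this proves \eqref{eq:claim}.

Inequality \eqref{eq:claim} says that $2\N(f)\le\N(f+h)+\N(f-h)$ for $f\in\Di$. Since $\Ec$ is continuous, $\N$ satisfies (R3) and is lower semicontinuous. If $\E(f\pm h)<\infty$, then $\lambda f\in\Di$ for $0<\lambda<1$, and letting $\lambda\uparrow1$ extends the inequality to $f$. So $\N$ is midpoint convex and lower semicontinuous, hence convex.

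Conditions (R2), (R5) and (R7) for $\N$ are clear, and (R6) holds because $\Ec$ satisfies it with equality. Condition (R4) holds for folds because they preserve $\Ec$, and for all normal contractions by convexity.
\end{proof}

\section{Jump and killing measures}\label{sec:kernel}
The two functions on the left of (R10) are $f-\psi(f-g)$ and $g+\psi(f-g)$, where $\psi(t)=(-a)\vee t\wedge a$. If $f$ and $g$ have increments $\xi$ and $\eta$ between two points, these functions have increments
\begin{equation}\label{eq:stoch}
(1-\kappa)\xi+\kappa\eta\quad\text{and}\quad\kappa\xi+(1-\kappa)\eta\qquad\text{for some }\kappa\in[0,1].
\end{equation}

We build the kernel from a measure on regions between graphs, in the manner of Kindler's proof of the Daniell--Stone theorem \cite{Kin}. We also use Groemer's extension theorem \cite[Theorem 2.2.1]{KR}. It states that if a real function $\nu$ on a lattice of sets satisfies $\nu(A\cup B)+\nu(A\cap B)=\nu(A)+\nu(B)$ and $\nu(\emptyset)=0$, then $\mathbf{1}_A\mapsto\nu(A)$ extends linearly to the span of the indicators.

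\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Assume (ii) or (iii). Each integrand satisfies (R10) by \eqref{eq:stoch} and convexity. It satisfies (P) because one of $u,v,w$ vanishes at both $x$ and $y$. By (M3), $\Delta_u\Delta_v\Ec=0$ whenever $uv=0$. This proves (i).

Now assume (i). Since $\E$ is finite, it is continuous.

\emph{Step 1: a measure for the mixed differences.} For $f_1\le f_2$ write
\[[f_1,f_2)=\{(x,s)\in\Xbar\times\R:f_1(x)\le s<f_2(x)\}.\]
We construct a Radon measure $\lambda$ on $\{(x,s,y,t):x\ne y\}$ such that
\begin{equation}\label{eq:lambda}
\lambda\bigl([w,w+u)\times[w,w+v)\bigr)=-\Delta_u\Delta_v\E(w)
\end{equation}
for all $u,v,w\in\Mbar$ with $u,v\ge0$ and $uv=0$. The right side is nonnegative by Lemma~\ref{lem:shift}(1). By (P), it depends only on the values of $w$ on $\{u+v>0\}$.

Let $U,V\subset\Xbar$ be disjoint open sets. For $f,g\in\Mbar$ supported in $U$ and $V$ respectively, put $B(f,g)=\E(f)+\E(g)-\E(f+g)$. Applying (P) to $(f_1-f_2)_+$, $(f_1-f_2)_-$ and $g$ gives
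\[B(f_1\vee f_2,g)+B(f_1\wedge f_2,g)=B(f_1,g)+B(f_2,g),\]
and the same holds in the second variable. Identify each function with its subgraph $\{(x,s):s<f(x)\}$ and apply Groemer's theorem in each variable. It follows that
\[[f_1,f_2)\times[g_1,g_2)\longmapsto-\Delta_{f_2-f_1}\Delta_{g_2-g_1}\E(f_1+g_1)\]
is a well-defined, nonnegative, finitely additive function on the semiring of such cells.

Replacing $f_2$ and $g_2$ by $f_1\vee(f_2-\eps)$ and $g_1\vee(g_2-\eps)$ gives a cell whose closure is a compact subset of the original cell. Its content converges to that of the original cell by Lemma~\ref{lem:S}(2). Hence the content is countably additive. Using cutoffs, we see that every point has arbitrarily small neighbourhoods that are cells. The content therefore extends uniquely to a Radon measure on $U\times\R\times V\times\R$. By uniqueness, these measures agree on overlaps and define $\lambda$.

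Formula \eqref{eq:lambda} holds when $u$ and $v$ have disjoint supports. In general, replace $u$ by $(u-\eps)_+$ and let $\eps\downarrow0$. Note that \eqref{eq:lambda} determines $\lambda$.

\emph{Step 2: symmetries.} The right side of \eqref{eq:lambda} is unchanged under $w\mapsto w+c$. Hence $\lambda$ is invariant under $(s,t)\mapsto(s+c,t+c)$. With $r=s-t$ we can therefore write
\[\lambda=\mathfrak{j}_0(dx,dy,dr)\otimes dt\]
for a Radon measure $\mathfrak{j}_0$ on $(\Xbar\times\Xbar\setminus\mathrm{diag})\times\R$. In particular, the endpoints of the intervals in \eqref{eq:lambda} are immaterial. The right side of \eqref{eq:lambda} is also unchanged under $u\leftrightarrow v$ and under $w\mapsto-w-u-v$. So $\mathfrak{j}_0$ is invariant under $(x,y,r)\mapsto(y,x,-r)$ and under $r\mapsto-r$. Let $\mathfrak{j}$ be the image of $\frac14\mathfrak{j}_0$ under $r\mapsto|r|$, and put $\Phi[f](x,y,r)=(|f(x)-f(y)|-r)_+$.

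\emph{Step 3: folding.} For $f\in\Mbar$, take $u=f_+$, $v=2f_-$ and $w=-f_-$ in \eqref{eq:lambda}. The right side is then $\E(f)-\E(|f|)=\N(f)-\N(|f|)$. On the left, only points with $a=f(x)>0$ and $b=-f(y)>0$ contribute. The set of $t\in[-b,b)$ with $0\le t+r<a$ has length
\[\tfrac12\bigl(|a+b-r|-|a-b-r|+|b+r|-|b-r|\bigr).\]
The average of this length over $\pm r$ is $\frac12\bigl[(a+b-|r|)_+-(|a-b|-|r|)_+\bigr]$. By Step 2,
\begin{equation}\label{eq:onefold}
\N(f)-\N(|f|)=\int\bigl(\Phi[f]-\Phi[|f|]\bigr)\,d\mathfrak{j},
\end{equation}
and the integrand is nonnegative.

Given $f\in\M$ with $|f|\le L$, put $f_1=|f|$ and $f_{k+1}=|f_k-2^{-k}L|$. For $k\ge2$ we have $f_k=\tau_\eps(f-\eps)$ with $\eps=2^{1-k}L$. Hence $\N(f_k)\to0$ by \eqref{eq:Nsmall}, and $\Phi[f_k]\downarrow0$. Summing \eqref{eq:onefold} along the sequence gives
\[\N(f)-\N(f_k)=\int\bigl(\Phi[f]-\Phi[f_k]\bigr)\,d\mathfrak{j}.\]
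Monotone convergence now yields (ii).

\emph{Step 4: the homogeneous case.} By \eqref{eq:lambda}, the dilation $(s,t)\mapsto(cs,ct)$ multiplies the $\lambda$-measure of a set by $c^p$. Hence $\mathfrak{j}(A\times[0,\rho])=\rho^{p-1}\mathfrak{j}(A\times[0,1])$ for $\rho>0$. By Fubini's theorem,
\[\N(f)=\int_0^\infty\mathfrak{j}\bigl(\{|f(x)-f(y)|>\rho\}\times[0,\rho]\bigr)\,d\rho=\frac1p\int|f(x)-f(y)|^p\,\mathfrak{j}(dx,dy,[0,1]).\]
Separating the pairs that contain $\partial$ gives (iii).
\end{proof}

\section{The generalized $p$-contraction property}\label{sec:GC}
Let $\E$ be a $p$-homogeneous energy satisfying $\GC$. By \eqref{eq:stoch} it satisfies (R10). Thus $\N$ is a $p$-homogeneous energy, and $\N^{1/p}$ and $\GM{\cdot}(A)^{1/p}$ are seminorms.

It suffices to prove \eqref{eq:GC} for $\alpha=\beta=p$. Indeed, let $F$ be as in \eqref{eq:GC}. Let $a:\ell^p\to\ell^\beta$ and $b:\ell^\alpha\to\ell^p$ be positive diagonal maps of norm at most one. The case $\alpha=\beta=p$, applied to $b\circ F\circ a$, gives $\sum_ib_i^pE(F_i(f))\le\sum_ja_j^{-p}E(f_j)$. Optimizing over $a$ and $b$ by H\"older's inequality gives \eqref{eq:GC}.

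So we fix a $1$-Lipschitz map $F:\ell^p_n\to\ell^p_m$ with $F(0)=0$, and $f\in\M^n$. We write $g=F(f)\in\M^m$.

\subsection{Energy measures}
\begin{prop}\label{prop:GCloc}
$\sum_i\GM{g_i}(A)\le\sum_j\GM{f_j}(A)$ for every Borel set $A$.
\end{prop}
\begin{proof}
We may assume that $A=K$ is compact. Fix $\delta>0$. By Lemma~\ref{lem:fold}(2) and Theorem~\ref{thm:main}(1), for small $\eps$ and any $\theta$ there are $u_j\in\M$ with
\[u_j=\tau_\eps(f_j-\theta)\text{ on }K,\qquad\E(u_j)\le\GM{f_j}(K)+\delta.\]
Let $H\subset\R^n$ be the set of points with some coordinate in $\theta+\eps\Z$. We choose $\theta$ so that $\{f\in H\}$ is null for every $\GM{g_i}$.

Each component $Q$ of $\R^n\setminus H$ is an open cube. There is an isometry $R_Q$ of $\ell^p_n$ that maps $(\tau_\eps(y_j-\theta))_j$ to $y$ for all $y\in Q$. For $L>0$ and $k\in\mathbb{N}$, put $\zeta(y)=1\wedge L\dist_{\ell^p}(y,H)$ and
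\[\Psi_i(x,y)=\zeta(y)\,T_k\bigl(F_i(R_Qx)\bigr)\quad(y\in Q),\qquad\Psi_i(x,y)=0\quad(y\in H).\]
The map $\Psi$ is $1$-Lipschitz in $x$. Since $0\le T_k\le2^{-k}$ and $\zeta=0$ on $H$, it is $c$-Lipschitz in $y$, where $c=m^{1/p}L2^{-k}$. Hence $(x,y)\mapsto\Psi(x,y/\sqrt c)$ is $(1+\sqrt c)$-Lipschitz on $\ell^p_{2n}$. Put $w=\Psi(u,f)-\Psi(0,0)$. Applying $\GC$ to $(u,\sqrt c\,f)$ gives
\[\sum_i\E(w_i)\le(1+\sqrt c)^p\sum_j\bigl(\E(u_j)+c^{p/2}\E(f_j)\bigr).\]
On $K_L=K\cap\{\zeta(f)=1\}$, the function $w_i-T_k\circ g_i$ is constant. So $\E(w_i)\ge\GM{g_i}(K_L)$ by (M2) and (M3). Now let $k\to\infty$, then $L\to\infty$, and then $\delta\to0$.
\end{proof}

\subsection{The nonlocal part}
Write $x^{p-1}$ for $|x|^{p-2}x$. By Clarkson's inequalities, which are instances of $\GC$, the derivative $\E(v;w)=\frac1p\frac{d}{dt}\E(v+tw)|_{t=0}$ exists and is linear in $w$ \cite[Remark 7.2 and Corollary 7.5]{S}. Also $\E(v;v)=\E(v)$. The next lemma is a variant for nonlinear maps of Kwapie\'n's description of subspaces of quotients of $L^p$ \cite{Kwa}.

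\begin{lem}\label{lem:gram}
Let $v_1,\dots,v_N\in\M$ with $v_j=f_j$ for $j\le n$. There is a finite measure $\mu$ on the compact set
\[S=\bigl\{(x,t)\in\R^N\times\R^m:\|x\|_{\ell^p}=1,\ \|t\|_{\ell^p}\le\|(x_1,\dots,x_n)\|_{\ell^p}\bigr\}\]
such that, for all $k,l,i$,
\[\E(v_k;v_l)=\int x_k^{p-1}x_l\,d\mu,\qquad\E(v_k;g_i)=\int x_k^{p-1}t_i\,d\mu.\]
\end{lem}
\begin{proof}
As $\mu$ varies, the vectors of integrals form a convex cone. This cone is closed, because $\mu(S)=\sum_k\int x_k^{p-1}x_k\,d\mu$. Suppose the lemma fails. By separation there are matrices $b,c$ with
\[\sum_kx_k^{p-1}(bx+ct)_k\ge0\ \text{ on }S,\qquad\sum_k\E(v_k;B_k(v))<0,\]
where $B(z)=bz+cF(z_1,\dots,z_n)$. Since $\|\cdot\|^p_{\ell^p}$ is $C^1$, the first inequality gives $\|x-\lambda(bx+ct)\|_{\ell^p}\le1+o(\lambda)$ uniformly on $S$ as $\lambda\downarrow0$. The normalized increments of $z\mapsto(z,F(z_1,\dots,z_n))$ lie in $S$. Hence $\mathrm{id}-\lambda B$ is $(1+o(\lambda))$-Lipschitz on $\ell^p_N$. By $\GC$,
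\[\sum_k\E(v_k-\lambda B_k(v))\le(1+o(\lambda))\sum_k\E(v_k).\]
Differentiating at $\lambda=0$ contradicts the second inequality.
\end{proof}

We shall isolate the nonlocal part inside this representation by means of oscillating functions. Let $e_0,\dots,e_4$ be the standard basis of $\R^5$, and let $s=(s_0,\dots,s_4)$ have sum zero. For $h\in\M$, define \emph{$h^s$ at scale $\eps$} to be $\psi\circ h$, where $\psi(0)=0$ and
\[\psi'=s_k\quad\text{on}\quad I_k=[(k-1)\eps,k\eps)+4\eps\Z\qquad(1\le k\le4).\]
The map $s\mapsto h^s$ is linear, and $h^{(-4,1,1,1,1)}=h$. For $1\le k\le3$,
\[h^{e_k-e_{k+1}}=\bigl(\eps-\tau_{2\eps}(h-k\eps)\bigr)_+\]
is a normal contraction of $\tau_{2\eps,k\eps}\circ h$. So its nonlocal part tends to $0$, by \eqref{eq:Nsmall} and (R4) for $\N$. By linearity, $\N(h^s+\frac{s_0}{4}h)\to0$ for every $s$. Together with (M2) and (M3), this gives
\begin{equation}\label{eq:osc}
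\E(h^s)=|s_0/4|^p\,\N(h)+\sum_{k=1}^4|s_k|^p\,\GM{h}(\{h\in I_k\})+o(1)\qquad(\eps\downarrow0).
\end{equation}

\begin{prop}\label{prop:GCN}
$\sum_i\N(g_i)\le\sum_j\N(f_j)$.
\end{prop}
\begin{proof}
Let $p=2$. Then $\GC$ gives the parallelogram law, so $\E$ is quadratic and satisfies (P). Restrict $\E$ to the functions supported in a relatively compact open set containing all $\supp f_j$. The restriction is an energy on a separable space, and its nonlocal part is the restriction of $\N$ by Theorem~\ref{thm:main}(1). Theorem~\ref{thm:kernel} gives \eqref{eq:BD}, and the claim holds pointwise under the integrals.

From now on let $p\ne2$.

\emph{Step 1: a limiting representation.} We consider families of functions in $\M$, indexed by $\eps$, with bounded energy. We take $g_i^s$ at scale $\eps$ and $f_j^s$ at scale $\eps^2$. Let $\Sigma$ be the finite set consisting of these families for $s_1,\dots,s_4\in\{-1,0,1\}$, together with the families named in Step 3 and their pairwise sums and differences. It contains the constant families $f_j$ and $g_i$.

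Apply Lemma~\ref{lem:gram} to $\Sigma$ for each $\eps$. The total masses are bounded, so the measures converge weakly to some $\mu$ along a sequence $\eps\to0$. All limits below are taken along this sequence. The coordinate functions $x_v$ ($v\in\Sigma$) and $t_i$ satisfy
\begin{equation}\label{eq:rep}
\int x_v^{p-1}x_w\,d\mu=\lim\E(v;w),\qquad\int x_v^{p-1}(t_i-x_{g_i})\,d\mu=0,\qquad\sum_i|t_i|^p\le\sum_j|x_{f_j}|^p.
\end{equation}
In particular $\|x_v\|_p^p=\lim\E(v)$, where $\|\cdot\|_p$ is the norm of $L^p(\mu)$. We record two consequences.

\smallskip
(a) \emph{If $v=\sum a_ww$ in $\Sigma$ and $y=\sum a_wx_w$, then $\|y\|_p\ge\|x_v\|_p$, with equality only if $y=x_v$.}

Indeed, $\int x_v^{p-1}y\,d\mu=\|x_v\|_p^p$, so this is H\"older's inequality with its equality case.

\smallskip
(b) \emph{Call $v,w$ orthogonal if $v,w,v\pm w\in\Sigma$ and $\|x_{v\pm w}\|_p^p=\|x_v\|_p^p+\|x_w\|_p^p$ for both signs. In that case $x_vx_w=0$ and $x_{v\pm w}=x_v\pm x_w$.}

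As in Lamperti's argument \cite{Lam}, we use that $|a+b|^p+|a-b|^p-2|a|^p-2|b|^p$ vanishes if $ab=0$ and has the sign of $p-2$ otherwise. If $p<2$, then (a) gives
\[\|x_{v+w}\|_p^p+\|x_{v-w}\|_p^p\le\|x_v+x_w\|_p^p+\|x_v-x_w\|_p^p\le2\|x_v\|_p^p+2\|x_w\|_p^p.\]
If $p>2$, put $y_\pm=(x_{v+w}\pm x_{v-w})/2$. Then (a) gives
\[2\|x_v\|_p^p+2\|x_w\|_p^p\le2\|y_+\|_p^p+2\|y_-\|_p^p\le\|x_{v+w}\|_p^p+\|x_{v-w}\|_p^p.\]
In both cases equality holds throughout, and (b) follows.

\emph{Step 2: rigidity.} Let $h$ be one of the $f_j$ or $g_i$. By \eqref{eq:osc}, after passing to a subsequence,
\[\|x_{h^s}\|_p^p=\sum_{k=0}^4\gamma_k|s_k|^p,\qquad\gamma_0=4^{-p}\N(h),\]
for some $\gamma_k\ge0$. We claim that there are $z_0^h,\dots,z_4^h\in L^p(\mu)$, at most one of which is nonzero at each point, such that
\begin{equation}\label{eq:rigid}
x_{h^s}=\sum_{k=0}^4s_kz_k^h,\qquad\|z_k^h\|_p^p=\gamma_k.
\end{equation}
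Put $\phi_{kl}=x_{h^{e_k-e_l}}$. By (a), $\phi_{lk}=-\phi_{kl}$. For distinct indices $k,l,a,b$, property (b) gives, almost everywhere,
\[\phi_{kl}\phi_{ba}=0,\qquad\phi_{kl}+\phi_{ba}=\phi_{ka}+\phi_{bl}.\]
Consider a point where $\phi_{kl}=c\ne0$. For distinct $a,b$ among the three remaining indices we have $\phi_{ba}=0$, $\phi_{ka}+\phi_{bl}=c$ and $\phi_{ka}\phi_{bl}=0$. So $\phi_{ka}$ does not depend on $a$, $\phi_{bl}$ does not depend on $b$, one of them is $c$, and the other is $0$. Define $(z_0^h,\dots,z_4^h)$ at this point to be $ce_k$ or $-ce_l$ accordingly, and define it to be $0$ where all $\phi_{kl}$ vanish.

Then $\phi_{kl}=z_k^h-z_l^h$ for all $k\ne l$. Hence $\|z_k^h\|_p^p+\|z_l^h\|_p^p=\gamma_k+\gamma_l$ for all $k\ne l$, which forces $\|z_k^h\|_p^p=\gamma_k$. Finally, $h^s$ is a linear combination of the $h^{e_k-e_l}$, and $\sum_ks_kz_k^h$ has the same norm as $x_{h^s}$. So (a) gives \eqref{eq:rigid}.

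\emph{Step 3: $z_0^{g_i}z_k^{f_j}=0$ for $1\le k\le4$.} We use the following criterion, which follows from the triangle inequalities for $\N^{1/p}$ and $\GM{\cdot}(A)^{1/p}$. Two families $v,w$ are orthogonal if $\N(w)\to0$ and there are Borel sets $A_\eps$ with
\[\GM{w}(A_\eps)\to0,\qquad\GM{v}(X\setminus A_\eps)\to0.\]
For $1\le k\le3$, consider the families $g_i^{e_1-e_0}$, $g_i^{e_3-e_0}$ and
\[u=f_j^{e_k-e_{k+1}},\qquad\rho=\eps\,g_i^{e_2-e_4},\qquad u_1=u\wedge\rho,\qquad u_2=u-u_1.\]
We have $0\le u\le\eps^2$ and $\N(u)\to0$. Also $\E(\rho)\to0$, $\rho=0$ on $\{g_i\in I_1\}$, and $\rho=\eps^2$ on $\{g_i\in I_3\}$. By (R6) for $\N$ we get $\N(u_1)\to0$, and hence $\N(u_2)\to0$. By (M3), the criterion applies to the following pairs:
\begin{itemize}
\item $(u_1,u_2)$, with $A_\eps=\{u\le\rho\}$, since $u_2=0$ on this set and $u_1=\rho$ off it;
\item $(g_i^{e_1-e_0},u_1)$, with $A_\eps=\{g_i\in I_1\}$, where $u_1=0$;
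\item $(g_i^{e_3-e_0},u_2)$, with $A_\eps=\{g_i\in I_3\}$, where $u_2=0$.
\end{itemize}
By (b) and \eqref{eq:rigid}, $x_u=x_{u_1}+x_{u_2}$, and both terms vanish where $z_0^{g_i}\ne0$. Since $x_u=z_k^{f_j}-z_{k+1}^{f_j}$, the claim follows.

\emph{Step 4: conclusion.} Put $y_i=-4z_0^{g_i}$ and $Y=\bigcup_i\{y_i\ne0\}$. By \eqref{eq:rigid}, $\|y_i\|_p^p=\N(g_i)$, and $x_{g_i}=y_i$ wherever $y_i\ne0$. Moreover, with $h=g_i$,
\[x_{h^{e_1+e_2-2e_0}}^{p-1}-x_{h^{e_1-e_0}}^{p-1}-x_{h^{e_2-e_0}}^{p-1}=(2^{p-1}-2)\,(y_i/4)^{p-1}.\]
As $p\ne2$, this expresses $y_i^{p-1}$ as a linear combination of the functions $x_v^{p-1}$. So \eqref{eq:rep} gives
\[\int y_i^{p-1}t_i\,d\mu=\int y_i^{p-1}x_{g_i}\,d\mu=\N(g_i).\]
By Step 3, $x_{f_j}=-4z_0^{f_j}$ on $Y$. Hence
\[\int_Y\sum_i|t_i|^p\,d\mu\le\int_Y\sum_j|x_{f_j}|^p\,d\mu\le\sum_j\N(f_j).\]
H\"older's inequality on $Y$ now gives
\[\sum_i\N(g_i)\le\Bigl(\sum_i\N(g_i)\Bigr)^{1-1/p}\Bigl(\sum_j\N(f_j)\Bigr)^{1/p}.\qedhere\]
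\end{proof}

Propositions~\ref{prop:GCloc} and~\ref{prop:GCN} prove Theorem~\ref{thm:GC}.

\begin{proof}[Proof of Corollary~\ref{cor:Lq}]
(1) The openness of $\Di\subset\mathcal{F}$ and the continuity of $\E$ on it use only (R1)--(R3) \cite[Lemma 3.7]{S}. So convexity passes from $\mathcal{C}$ to $\Di$ by density, and then to $\mathcal{F}$ by (R3).

(2) Let $E$ be $\E-\Ec$ or $\GM{\cdot}(A)$. It is convex and $\|\cdot\|$-continuous, and again we need only treat $\alpha=\beta=p$. Given $f\in\mathcal{F}^n$, choose $f^{(k)}\in\mathcal{C}^n$ converging to $f$ for $\|\cdot\|+\|\cdot\|_{L^q}$. Then $F(f^{(k)})\to F(f)$ in $L^q$ with bounded energy. By Clarkson's inequalities, $\|\cdot\|$ is uniformly convex. So there are convex combinations $g^{(k)}$ of $\{F(f^{(l)})\}_{l\ge k}$ forming a $\|\cdot\|$-Cauchy sequence. Lower semicontinuity gives $\|g_i^{(k)}-F_i(f)\|\to0$. By convexity and Theorem~\ref{thm:GC},
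\[\sum_iE(g_i^{(k)})\le\sup_{l\ge k}\sum_jE(f_j^{(l)}).\]
Letting $k\to\infty$ proves the claim.
\end{proof}

\section{Examples}\label{sec:ex}
Regular $p$-resistance forms on locally compact spaces, and their traces on closed sets, restrict to energies with $\GC$ on their compactly supported functions \cite[Section 8.2]{S}. Theorems~\ref{thm:main} and~\ref{thm:GC} split each of them uniquely into a strongly local and a purely nonlocal energy, both with $\GC$. Theorem~\ref{thm:main}(2) also applies to the symmetric nonlinear Dirichlet forms of \cite[Section 8.3]{S}. The next two examples show that (R10) and (P) cannot be omitted.

\begin{ex}[A nonconvex nonlocal part]\label{ex:nonconvex}
Let $p\ge1$ and $X=(0,1)$, and let $\M$ be the space of compactly supported Lipschitz functions. The functional
\[\E(f)=\int_0^1\bigl(|f|\vee|f'|\bigr)^p\,dx\]
is a $p$-homogeneous energy, with equality in (R6). Theorem~\ref{thm:main}(1) gives
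\[\Ec(f)=\int_0^1|f'|^p\,dx,\qquad\N(f)=\int_0^1\bigl(|f|^p-|f'|^p\bigr)_+\,dx.\]
Take $f\in\M$ with $f=1$ on $[\frac13,\frac23]$, and take $h(x)=(\frac13-|2x-1|)_+$. On that interval $|f\pm h|<2=|(f\pm h)'|$ a.e., and $h=0$ outside it. Hence $\N(f+h)=\N(f-h)=\N(f)-\frac13$, and $\N$ is not convex.
\end{ex}

\begin{ex}[No kernel]\label{ex:star}
This is a three-point version of the example of Braides and Dal Maso \cite{BDM}. Let $X=\{1,2,3\}$, let $1<p<\infty$ with $p\ne2$, and put
\[\E(f)=\min_{r\in\R}\sum_{x\in X}|f(x)-r|^p.\]
Applying a contraction $F$ also to the minimizing values of $r$ shows that $\E$ is an energy with $\GC$. Clearly $\Ec=0$.

Suppose that \eqref{eq:BD} holds. Since $\E(1,1,1)=0$ and $\E$ is invariant under permutations, we get $\E(f)=c\sum_{x<y}|f(x)-f(y)|^p$ with $c>0$. If $p>2$, this gives $\E(1,t,-1)-\E(1,0,-1)\sim cp(p-1)t^2$ as $t\to0$. But the choice $r=0$ bounds this difference by $|t|^p$. If $p<2$, it gives $\E(1,t,-t)-\E(1,0,0)\ge c|2t|^p$. But the minimizer $r\in(0,1)$ for $(1,0,0)$ bounds this difference by $O(t^2)$. Both cases are contradictory. So $\E$ violates (P) and has no representation as in Theorem~\ref{thm:kernel}.
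\end{ex}

\section{Remaining problems}\label{sec:open}
Three points are not settled here. Theorem~\ref{thm:kernel} is proved only for energies that are finite on $\M$. In the $L^q$ setting, the limit formula for $\Ec$ and the kernel representation are proved on the core $\mathcal{C}$ and not on all of $\mathcal{F}$. Finally, Theorem~\ref{thm:GC} uses $\GC$ for nonlinear maps, and we have not decided whether the hypothesis on linear maps from the strongly local case suffices for nonlocal energies.

\end{document}
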